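# Exactly optimal distributed control of vehicle strings and polynomial-time intersection management

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies minimum-fuel control of a string of vehicles with speed limits, acceleration saturation, safety requirements and prescribed approach times. We show that the problem decouples exactly. For double integrators coupled by arbitrary spacing and time-headway constraints, one family of trajectories minimizes the cost of every vehicle at once, for a broad class of fuel models. For a string that crosses an intersection at the speed limit, each vehicle can compute its part of this optimum from the plan of its predecessor. The result also satisfies the nonconvex safe-following constraint whenever the time headway is at least an explicit threshold. Below the threshold, no controller based on the preceding vehicles is both safe and optimal. Finally, we show that crossing order, approach times and trajectories can be jointly optimized for fuel and delay in polynomial time, for any fixed number of lanes.

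## I. Introduction

An automated intersection has to decide in which order the vehicles cross, when they cross, and how they drive until then. These decisions are coupled. A vehicle saves fuel by slowing down early, but it then obstructs its followers, and a change of crossing order alters the cost of whole strings. The usual response is to give up optimality: the order is chosen by a heuristic, and each vehicle then plans selfishly behind its predecessor. Here we ask how much such distributed planning loses, and whether the complete problem is tractable. For the fuel cost and a sufficient time headway, we show that nothing is lost and that the complete problem is polynomial.

#### Literature review

Our starting point is the work of Tallapragada and Cortés [1]. It poses the minimum-fuel problem for a string with prescribed approach times, under a safe-following constraint that lets each vehicle stop without coordination. The distributed controller in [1] is safe but suboptimal, and bounds on its fuel cost are left open.

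Vehicle-by-vehicle optimization also underlies [2], [3], with a quadratic cost, and the polling-based design [4]. The work [5] gives closed-form sequential solutions, including for the cost $\int|u|$. The result closest to ours is [6], which proves that sequential planning is jointly optimal when the objective is to stay close to the intersection. For that objective, the best trajectory of a vehicle is also the one that leaves most room behind it, which is not true of fuel. The joint fuel problem has been treated by shooting heuristics based on extremal trajectories [7], exactly within a restricted family of trajectories [8], and numerically [9].

The best crossing order can be found in polynomial time when only passing time counts [10]. With control effort or energy in the objective, the problem is treated as a mixed-integer program or by heuristics [11], [12]. We know of no earlier exact polynomial-time algorithm for it.

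Our main tool, the taut string, is classical. It minimizes all convex functionals of the derivative [13], [14] and the number of extrema of the derivative [15]. Its use to decouple a chain of buffers, in a first-order model without acceleration limits, appears in [16]. The regularity part of Lemma III.2 is a one-dimensional form of Ilmanen's lemma [17]. We prove all the properties that we use.

#### Statement of contributions

The first contribution is a decoupling theorem for double integrators under arbitrary spacing and time-headway constraints (Theorem III.4). It characterizes feasibility and gives one solution that is best for every vehicle and every cost in our class.

The second contribution is a distributed controller for a string approaching an intersection. It meets every feasible schedule and attains the centralized optimum, with a fuel cost given in closed form. It satisfies the safe-following constraint of [1] when the time headway is at least
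$$h^*=\frac{aV}{2b(a+b)},$$
where $a,b,V$ are the acceleration, braking and speed limits (Theorem IV.1). This threshold is sharp for all controllers based on the preceding vehicles (Theorem IV.4).

The third contribution is an exact algorithm that jointly optimizes order, times and trajectories of $N$ vehicles on $K$ lanes in $N^{O(K)}$ operations (Theorem V.3).

#### Organization

Section II states the problem and Section III proves the decoupling theorem. Section IV designs and analyzes the controller. Section V treats intersection management, Section VI gives an example, and Section VII concludes.

#### Notation

We write $[z]_+=\max\{z,0\}$. Maxima, minima and inequalities of functions and vectors are pointwise. Given $a,b>0$, a *trajectory* is a function $x:\mathbb R\to\mathbb R$ with Lipschitz derivative and $-b\le\ddot x\le a$ almost everywhere. Equivalently, $x-at^2/2$ is concave and $x+bt^2/2$ is convex.

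## II. Problem statement

Vehicles $1,\dots,N$ of length $L>0$ approach the intersection $[0,\Delta]$ in this order. The front of vehicle $j$ is at $x_j$, and
$$\dot x_j=v_j\in[0,V],\qquad \dot v_j=u_j\in[-b,a].$$
The motion up to time $0$ is given and obeys these limits.

*Constraints:* Vehicle $j$ must reach the intersection at a prescribed time $\tau_j$ and continue at the speed limit,
$$x_j(t)=V(t-\tau_j),\qquad t\ge\tau_j. \tag{1}$$
For $j\ge2$, it must keep a time headway $h\ge0$ in the sense of Newell [18],
$$x_j(t)\le x_{j-1}(t-h)-L,\qquad t\in\mathbb R, \tag{2}$$
as well as the safe-following distance of [1],
$$x_{j-1}(t)-x_j(t)\ge L+\frac{[v_j(t)^2-v_{j-1}(t)^2]_+}{2b},\qquad t\ge0. \tag{3}$$
The *stopping point* $s_j=x_j+v_j^2/(2b)$ is nondecreasing, and it is constant under maximum braking. Given (2), constraint (3) is equivalent to $s_j\le s_{j-1}-L$.

*Objective:* The cost of vehicle $j$ is
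$$J_j=\int_0^{\tau_j}\big(\varphi_j(v_j)+\gamma_j(v_j)\,|u_j|\big)\,dt, \tag{4}$$
with $\varphi_j:\mathbb R\to\mathbb R$ convex and $\gamma_j\ge0$ continuous. We call a controller *predecessor-based* if the trajectory of vehicle $j$ depends only on the past motions and approach times of vehicles $1,\dots,j$.

**Remark II.1** *(Scope of the model).* The choice $\varphi_j=0$, $\gamma_j=1$, $h=0$ gives the problem of [1] with nominal crossing speed $V$. The integral of $\gamma_j(v_j)u_j$ is fixed by the initial and final speeds, so $|u_j|$ in (4) may be replaced by $[u_j]_+$. Hence (4) also covers acceleration work plus aerodynamic drag, the energy model of [12]. It does not cover $\int u_j^2$. •

Let $\underline p_j$ continue the past motion of vehicle $j$ by braking at rate $b$ to a stop. Let $\overline p_j$ continue it by accelerating at rate $a$ to speed $V$ and holding that speed. In Sections IV and V we assume:

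- **(A1)** $\underline p_j(t)\le\underline p_{j-1}(t-h)-L$ for all $t\in\mathbb R$ and $j\ge2$.
- **(A2)** $s_1(0)<-V^2/(2a)$.

The first assumption says that the headway has been respected so far and would survive if all vehicles braked now. The second says that the first vehicle can stop and regain full speed before the intersection. Both are counterparts of assumptions in [1]. Letting $t\to\infty$ in (A1) gives
$$s_j(0)\le s_i(0)-(j-i)L,\qquad i\le j. \tag{5}$$
We write $\tau_j^e$ for the time at which $\overline p_j$ reaches $0$, which it does at speed $V$. We also set $H=h+L/V$.

## III. Decoupling by taut strings

This section shows that spacing constraints create no conflict of interest between vehicles. We first study one vehicle between two barriers.

### A. Taut strings

**Definition III.1** *(Corridor and taut string).* A *corridor* is a pair of real functions $\Lambda\le U$ on $\mathbb R$ such that $U-at^2/2$ is concave, $\Lambda+bt^2/2$ is convex, and $\Lambda=U$ outside a bounded interval $(\alpha,\beta)$. A *taut string* of the corridor is a continuous function $x$ with $\Lambda\le x\le U$ that is convex on every interval where $x>\Lambda$ and concave on every interval where $x<U$. •

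Translating a corridor in time and space translates its taut strings. The next result shows that taut strings also preserve order and respect the acceleration limits.

**Lemma III.2** *(Existence, monotonicity and regularity).* Every corridor has exactly one taut string, and it is a trajectory. If two corridors satisfy $\Lambda\le\Lambda'$ and $U\le U'$, then their taut strings satisfy $x\le x'$.

*Proof.* We begin with monotonicity, which implies uniqueness. For large $|t|$ we have $x=\Lambda\le\Lambda'\le x'$, so every component of $\{x>x'\}$ is bounded. On such a component, $x>x'\ge\Lambda$ and $x'<x\le U'$. Thus $x-x'$ is convex there. It vanishes at the endpoints, so it is nonpositive, a contradiction.

For existence, minimize $\int_\alpha^\beta\dot y^2$ over all $y\in H^1(\alpha,\beta)$ with $\Lambda\le y\le U$. This closed convex set contains the locally Lipschitz function $U$, so a minimizer $x$ exists. Extend it by $U$. Downward variations give $\ddot x\ge0$ in distributions where $x>\Lambda$, and upward variations give $\ddot x\le0$ where $x<U$.

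Finally, suppose that $x-at^2/2$ is not concave. Then there are a parabola $P$ with $\ddot P=a$ and a bounded open interval $I$ such that $x<P$ on $I$ and $x=P$ at its endpoints. The function $U-P$ is concave and nonnegative at the endpoints, so $U\ge P>x$ on $I$. Hence $x$, and therefore $x-P$, is concave on $I$. This gives $x\ge P$ on $I$, a contradiction. Convexity of $x+bt^2/2$ follows symmetrically. ∎

**Lemma III.3** *(Universal optimality).* Let $x$ be the taut string of a corridor and $y$ any trajectory with $\Lambda\le y\le U$. For all convex $\varphi$ and continuous $\gamma\ge0$,
$$\int_\alpha^\beta\varphi(\dot x)\le\int_\alpha^\beta\varphi(\dot y),\qquad \int_\alpha^\beta\gamma(\dot x)|\ddot x|\le\int_\alpha^\beta\gamma(\dot y)|\ddot y|.$$

*Proof.* Fix $w\in\mathbb R$, and let $(t_1,t_2)$ be a component of $\{t\in(\alpha,\beta):\dot x(t)>w\}$. We claim that $x(t_1)=U(t_1)$. This is clear if $t_1=\alpha$. Otherwise $\dot x(t_1)=w$ and $\dot x>w$ just after $t_1$, so $x$ is not concave near $t_1$, and the claim follows. In the same way, $x(t_2)=\Lambda(t_2)$. Therefore
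$$\int_{t_1}^{t_2}(\dot y-w)\ge\int_{t_1}^{t_2}(\dot x-w)>0. \tag{6}$$
The reversed inequalities hold on the components of $\{\dot x<w\}$.

Summing (6) over components gives $\int[\dot x-w]_+\le\int[\dot y-w]_+$. Also, $\int\dot x=\int\dot y$. On a compact interval, $\varphi$ is an affine function plus a nonnegative mixture of the functions $[\,\cdot-w]_+$. This proves the first inequality.

Let $n_x(w)$ be the number of solutions of $\dot x=w$ in $(\alpha,\beta)$. The area formula gives $\int\gamma(\dot x)|\ddot x|\,dt=\int\gamma(w)n_x(w)\,dw$, and likewise for $y$. It also shows that, for almost every $w$, the number $n_x(w)$ is finite and $\ddot x$ exists and is nonzero at each solution. The solutions then cut $(\alpha,\beta)$ into $n_x(w)+1$ intervals on which $\dot x-w$ alternates in sign. By (6) and its reverse, $\dot y-w$ takes the same sign somewhere in each interval. Hence $n_y(w)\ge n_x(w)$, which proves the second inequality. ∎

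### B. Networks with arbitrary spacing constraints

We now consider a more general setting than that of Section II. Vehicle $j$ is controlled during a window $[\alpha_j,\beta_j]$, over which its cost (4) is taken. It must coincide with given trajectories $p_j$ before the window and $q_j$ after it. The remaining constraints form an arbitrary set $\mathcal E$ of quadruples $(i,j,r,c)$, each requiring
$$x_j(t)\le x_i(t-r)+c,\qquad t\in\mathbb R. \tag{7}$$
This includes minimum and maximum gaps and time headways on any interaction graph. It also includes the speed limits, through $(j,j,r,Vr)$ and $(j,j,-r,0)$ for $r\ge0$.

Let $\mathcal E^*$ be the smallest set that contains $\mathcal E$ and all $(j,j,0,0)$ and is closed under the composition
$$(i,j,r,c),\ (j,k,r',c')\ \mapsto\ (i,k,r+r',c+c').$$
Every solution satisfies (7) for all of $\mathcal E^*$.

Continue $p_j$ forward from $\alpha_j$, and $q_j$ backward from $\beta_j$, with constant acceleration $a$. Let $f_j$ be the minimum of these two trajectories. Let $g_j$ be the maximum of the two continuations with acceleration $-b$. Define
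$$U_j(t)=\inf_{(i,j,r,c)\in\mathcal E^*}\big(f_i(t-r)+c\big),\qquad \Lambda_j(t)=\sup_{(j,k,r,c)\in\mathcal E^*}\big(g_k(t+r)-c\big).$$

**Theorem III.4** *(Exact decoupling).* The constraints can be met if and only if $\Lambda_j\le U_j$ for all $j$. In that case each $(\Lambda_j,U_j)$ is a corridor, and the taut strings of these corridors meet all the constraints. They minimize $J_j$ over all solutions, simultaneously for every $j$, $\varphi_j$ and $\gamma_j$.

*Proof.* By the acceleration limits, every solution satisfies $g_j\le x_j\le f_j$. By (7), it then satisfies $\Lambda_j\le x_j\le U_j$. This proves necessity.

Conversely, assume $\Lambda_j\le U_j$ for all $j$. Then $g_j\le\Lambda_j\le U_j\le f_j$, so both barriers are finite. Both equal $p_j$ up to time $\alpha_j$ and $q_j$ from time $\beta_j$ on. The function $U_j-at^2/2$ is an infimum of concave functions, and $\Lambda_j+bt^2/2$ is a supremum of convex functions. Thus $(\Lambda_j,U_j)$ is a corridor.

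Let $(i,j,r,c)\in\mathcal E$. Closure under composition gives
$$U_j\le U_i(\cdot-r)+c,\qquad \Lambda_j\le\Lambda_i(\cdot-r)+c.$$
By Lemma III.2, the taut strings are trajectories and satisfy (7). Every other solution lies in the same corridors, so Lemma III.3 gives optimality. ∎

For a string, the $U_j$ come from a sweep from front to back, and the $\Lambda_j$ from a sweep from back to front. In particular, the theorem solves the joint problem in a control region of finite length, with arbitrary prescribed entry and exit times and speeds.

## IV. Distributed control of the vehicle string

We return to the problem of Section II. Here the backward sweep turns out to be unnecessary. The remaining difficulty is constraint (3), which is not of the form (7).

### A. Controller design

Let $\underline q_j(t)=V(t-\tau_j)$. Let $\overline q_j$ be the trajectory that rests at $-V^2/(2a)$ until time $\tau_j-V/a$, then accelerates at rate $a$, and equals $\underline q_j$ from $\tau_j$ on. Vehicle $j$ receives the planned trajectory $x_{j-1}$ of its predecessor and forms
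$$\Lambda_j=\max\{\underline p_j,\underline q_j\},\qquad W_j=\min\{\overline p_j,\ \overline q_j,\ x_{j-1}(\cdot-h)-L\}, \tag{8}$$
where the last entry is omitted for $j=1$. Under the *taut-string controller*, vehicle $j$ follows the taut string of $(\Lambda_j,W_j)$. This controller is predecessor-based and does not depend on the cost.

### B. Guarantees on optimality and safety

**Theorem IV.1** *(Safe and exactly optimal distributed control).* Assume (A1) and (A2). Constraints (1) and (2) can be met if and only if
$$\tau_j\ge\tau_j^e\quad(j\ge1),\qquad \tau_j\ge\tau_{j-1}+H\quad(j\ge2). \tag{9}$$
If (9) holds, then the taut-string controller is well defined, and:

(a) it meets (1), (2) and the speed and acceleration limits, and among all such solutions it minimizes $J_j$ for every $j$, $\varphi_j$ and $\gamma_j$;

(b) for each $j$ there is $t_j^*\in[0,\tau_j)$ such that $x_j=\underline p_j$ on $[0,t_j^*]$ and $v_j$ is nondecreasing afterwards;

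(c) if $h\ge h^*$, it also meets (3), and hence is optimal for the problem (1)–(4).

*Proof.* The conditions (9) are necessary, by $x_j\le\overline p_j$ and by (2) at large times. Assume that they hold.

(a) Define $U_j=\min\{\overline p_j,\overline q_j,U_{j-1}(\cdot-h)-L\}$, again omitting the last entry for $j=1$. By induction, every solution satisfies $\Lambda_j\le x_j\le U_j$.

Clearly $\underline p_j\le\overline p_j$ and $\underline q_j\le\overline q_j$. By (5) and (A2), we have $\underline p_j\le s_j(0)<-V^2/(2a)\le\overline q_j$. By (9), we have $\underline q_j(t)\le V(t-\tau_j^e)\le\overline p_j(t)$. Thus $\Lambda_j\le\min\{\overline p_j,\overline q_j\}$. Moreover, (A1) and (9) give
$$\Lambda_j\le\Lambda_{j-1}(\cdot-h)-L. \tag{10}$$
By induction, $\Lambda_j\le U_j$. So $(\Lambda_j,U_j)$ is a corridor with window $(0,\tau_j)$. Let $y_j$ be its taut string.

Lemma III.2, together with (10) and the definition of $U_j$, shows that the $y_j$ satisfy (2). Both barriers are nondecreasing and $V$-Lipschitz. Comparing the corridor with its own translates therefore gives $y_j(t)\le y_j(t+r)\le y_j(t)+Vr$ for $r\ge0$. Hence the $y_j$ form a solution, which is optimal by Lemma III.3.

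It remains to show that the controller produces $y_j$. If $x_{j-1}=y_{j-1}$, then $y_j\le W_j\le U_j$. Since $\{y_j<W_j\}\subset\{y_j<U_j\}$, the function $y_j$ is also the taut string of $(\Lambda_j,W_j)$. The claim follows by induction.

(b) For $t\ge0$, the difference $x_j-\underline p_j$ is nondecreasing. It vanishes at $0$ and is positive at $\tau_j$. Thus it vanishes exactly on an interval $[0,t_j^*]$ with $t_j^*<\tau_j$. The difference $x_j-\underline q_j$ is nonnegative and nonincreasing, so it stays zero once it vanishes. After $t_j^*$, we therefore have $x_j>\Lambda_j$ until $x_j$ joins the line $\underline q_j$ for good. Hence $x_j$ is convex on $[t_j^*,\infty)$.

(c) For $0\le t\le t_j^*$, we have $s_j(t)=s_j(0)\le s_{j-1}(0)-L\le s_{j-1}(t)-L$, so (3) holds.

Now let $t\ge t_j^*$, and write $w=v_j(t)$ and $d=w-v_{j-1}(t)$. If $d\le0$, then (3) follows from (2). If $d>0$, put $r=d/a$. Part (b), constraint (2) and the acceleration limit give
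$$x_j(t)+w(h+r)\le x_j(t+h+r)\le x_{j-1}(t+r)-L\le x_{j-1}(t)+(w-d)r+\tfrac12ar^2-L.$$
That is, $x_{j-1}(t)-x_j(t)-L\ge wh+d^2/(2a)$. On the other hand, maximizing a quadratic in $d$,
$$\frac{w^2-(w-d)^2}{2b}-\frac{d^2}{2a}=\frac{wd}{b}-\frac{(a+b)d^2}{2ab}\le\frac{aw^2}{2b(a+b)}\le wh^*.$$
Combining the two bounds gives (3). ∎

### C. The optimal fuel cost

Let $m_j=v_j(t_j^*)$ be the lowest speed of vehicle $j$ for $t\ge0$, and let $\Gamma_j$ be an antiderivative of $\gamma_j$. By Theorem IV.1(b),
$$\int_0^{\tau_j}\gamma_j(v_j)|u_j|\,dt=c_j(m_j),\qquad c_j(m)=\Gamma_j(v_j(0))+\Gamma_j(V)-2\Gamma_j(m). \tag{11}$$
The function $c_j$ is nonincreasing. We next compute $m_j$.

For $0\le m\le v_j(0)$ and $t\ge0$, let $p_j^m(t)$ be the position obtained by braking at rate $b$ to speed $m$ and then holding that speed. For any $m\ge0$, define the line
$$\ell_j^m(t)=x_j(0)+\frac{(v_j(0)-m)^2}{2b}+mt.$$
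On $t\ge0$ it lies above $\underline p_j$. For $m\le v_j(0)$ it also lies above $p_j^m$, with equality for $t\ge(v_j(0)-m)/b$.

Let $\bar m_j$ be the largest $m\in[0,v_j(0)]$ such that
$$p_j^m(t)\le\overline p_i\big(t-(j-i)h\big)-(j-i)L\quad\text{for all }t\ge0,\ i\le j. \tag{12}$$
By (A1), the value $m=0$ qualifies. The number $\bar m_j$ does not depend on the schedule. Finally, for $i\le j$ and $k=j-i$, let
$$Q_{ij}(m)=-x_j(0)-kL-m(\tau_i+kh)-\frac{(v_j(0)-m)^2}{2b}-\frac{(V-m)^2}{2a}. \tag{13}$$
This quadratic is strictly concave, and $Q_{ij}(0)>0$ by (5) and (A2). It therefore has a unique positive root $\mu_{ij}(\tau_i)$, which decreases with $\tau_i$.

**Proposition IV.2** *(Closed form of the optimum).* Under the hypotheses of Theorem IV.1 and (9),
$$m_j=\min\{\bar m_j,\ \mu_{1j}(\tau_1),\dots,\mu_{jj}(\tau_j)\}.$$

*Proof.* We first show that $m_j$ is the largest $m\le v_j(0)$ with $p_j^m\le U_j$ on $[0,\infty)$. The value $m_j$ qualifies, because $p_j^{m_j}\le x_j$. Let $t_1\ge t_j^*$ be the first time from $t_j^*$ on at which $x_j=U_j$. On $(t_j^*,t_1)$, the function $x_j$ is both convex and concave, so $x_j=p_j^{m_j}$ on $[0,t_1]$. If $m_j<m\le v_j(0)$, then $t_1\ge t_j^*>(v_j(0)-m)/b$. Hence $p_j^m(t_1)>p_j^{m_j}(t_1)=U_j(t_1)$, and $m$ does not qualify.

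The barrier $U_j$ is the minimum over $i\le j$ of the right-hand sides of (12) and of the convex functions $\tilde q_i(t)=\overline q_i(t-kh)-kL$. It thus suffices to show that $p_j^m\le\tilde q_i$ on $[0,\infty)$ if and only if $Q_{ij}(m)\ge0$.

The supporting line of $\tilde q_i$ with slope $m$ is $\ell_j^m+Q_{ij}(m)$, and it touches at $t_c=\tau_i+kh-(V-m)/a$. If $Q_{ij}(m)\ge0$, then $p_j^m\le\ell_j^m\le\tilde q_i$. If $Q_{ij}(m)<0$, then concavity and $Q_{ij}(0)>0$ give
$$0>Q_{ij}'(m)=(v_j(0)-m)/b-t_c.$$
In that case $p_j^m(t_c)=\ell_j^m(t_c)>\tilde q_i(t_c)$. ∎

The formula also bounds the fuel lost by sharing the road.

**Corollary IV.3** *(Comparison with an empty road).* Assume (A1), (A2) and (9). Suppose also that $h>0$, that all vehicles have been cruising at speed $V$, and that $\tau_1\ge V/a+V/b$. Let $F_j$ be the least value of $\int|u_j|$ with which vehicle $j$ can meet (1) on an empty road. Under the taut-string controller,
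$$\int_0^{\tau_j}|u_j|\,dt\le\Big(1+\frac{L}{hV}\Big)F_j.$$

*Proof.* Here $\bar m_j=V$ by (A1), and $\mu_{jj}\le V$ by (9). Applying Proposition IV.2 to vehicle $j$ alone gives $F_j=2y_0$, where $y_0=V-\mu_{jj}$. Put $y=y_0H/h$ and $\kappa=1/(2a)+1/(2b)$. We must show that $m_j\ge V-y$, so we may assume $y<V$.

From $Q_{jj}(V-y_0)=0$ and $\tau_j\ge\tau_i+kH$, we obtain $-x_j(0)\ge(V-y_0)(\tau_i+kH)+\kappa y_0^2$. Substitute this in (13). The terms in $k$ cancel, leaving
$$Q_{ij}(V-y)\ge(y-y_0)\big(\tau_i-\kappa(y+y_0)\big)\ge0.$$
Hence $\mu_{ij}\ge V-y$ for all $i\le j$. ∎

For $h\ge h^*$, the controller satisfies (3). For the data in the corollary, it is then within the stated factor of the optimum of [1], where no headway is imposed.

### D. Sharpness of the threshold

**Theorem IV.4** *(Distributed optimality requires $h\ge h^*$).* Let $0\le h<h^*$, $\varphi_j=0$ and $\gamma_j=1$. No predecessor-based controller both meets (1)–(3) and minimizes $J_1+J_2$ on all feasible two-vehicle instances satisfying (A1) and (A2).

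*Proof.* Put $m=bV/(a+b)$, and fix $h'\in(h,h^*)$. For large $\tau_1$, let
$$v^\circ(t)=\max\{m,\ V-bt,\ V-a(\tau_1-t)\},\qquad X=\int_0^{\tau_1}v^\circ=m\tau_1+O(1).$$
Both vehicles have been cruising at speed $V$, and
$$x_1(0)=-X,\qquad \tau_2=\tau_1+L/V+\delta,\qquad x_2(0)=-V\tau_2.$$
We consider the two instances $\delta=V/(2b)$ and $\delta=h'$. In both, $\delta\ge h$ and $x_1(0)-x_2(0)\ge Vh+L$. Thus (A1) holds, and so does (A2) for large $\tau_1$.

Vehicle 2 has no choice but to stay at speed $V$. Let $z(t)=\int_t^\infty(V-v_1)\ge0$. Then $x_1-x_2-L=z+V\delta$. Hence (2) holds automatically, and (3) reads
$$z+V\delta\ge\frac{V^2-v_1^2}{2b}. \tag{14}$$

For $\delta=V/(2b)$, condition (14) always holds. The profile $v^\circ$ costs $2(V-m)$. Any profile that costs at most this much has $v_1\ge m$, and hence $v_1\ge v^\circ$. It must cover the same distance, so $v_1=v^\circ$. Thus $v^\circ$ is the unique optimal profile.

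For $\delta=h'$, the profile $v^\circ$ violates (14). Indeed, at time $\tau_1-(V-m)/a$,
$$\frac{V^2-v_1^2}{2b}-z=\frac{V^2-m^2}{2b}-\frac{(V-m)^2}{2a}=Vh^*>Vh'.$$

This second instance is nevertheless feasible. Choose $0<\varepsilon\le bh'$ with $V-\varepsilon>m$. Let vehicle 1 brake to a stop, wait for a time $\theta_1$, accelerate to $V-\varepsilon$, cruise for a time $\theta_2$, and accelerate to $V$, always at maximal rates. Constraint (1) requires
$$\theta_1+\theta_2=\tau_1-\frac Va-\frac Vb,\qquad (V-\varepsilon)\theta_2=X-\frac{V^2}{2a}-\frac{V^2}{2b}.$$
Both $\theta_1$ and $\theta_2$ tend to $+\infty$ with $\tau_1$. Before the cruise, $z\ge\varepsilon\theta_2\ge V^2/(2b)$ for large $\tau_1$. From the start of the cruise on, $(V^2-v_1^2)/(2b)\le V\varepsilon/b\le Vh'$. So (14) holds at all times.

A predecessor-based controller gives vehicle 1 the same trajectory in both instances. It is therefore suboptimal in the first or unsafe in the second. ∎

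## V. Optimal intersection management

Consider $K$ lanes with $N\ge2$ vehicles in total. Each lane is a string satisfying (A1) and (A2), and $h\ge h^*$. An arbitrary graph specifies which lanes conflict. The approach times of vehicles on conflicting lanes must differ by at least a clearance $S>0$. The manager chooses all approach times, and hence the crossing order, together with all trajectories, subject to (1)–(3) in each lane. It minimizes
$$\sum_j\Big(\psi_j(\tau_j)+\int_0^{\tau_j}\gamma_j(v_j)|u_j|\,dt\Big), \tag{15}$$
where each $\psi_j$ is nondecreasing and represents delay and idling costs.

By Theorem IV.1, a schedule is feasible exactly when it satisfies (9) and the clearances. Its best cost is $\sum_j(\psi_j(\tau_j)+c_j(m_j))$. The obstacle to dynamic programming is that $m_j$ depends on all earlier times in its lane. We show that a bounded part of this history suffices.

### A. Structure of the fuel cost of a lane

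Fix a lane with $n$ vehicles. For an index $i$ and a time $\tau$, define $E(i,\tau)\in\mathbb R_{\ge0}^n$ by
$$E(i,\tau)_j=\begin{cases}c_j(\min\{\bar m_j,\mu_{ij}(\tau)\})-c_j(\bar m_j),&j\ge i,\\ 0,&j<i.\end{cases}$$
Given a schedule satisfying (9), write $E^i=E(i,\tau_i)$, and set $E^0=E^{n+1}=0$. By Proposition IV.2, the fuel cost of the lane is
$$\sum_jc_j(\bar m_j)+\big\|\max_iE^i\big\|_1. \tag{16}$$

**Lemma V.1** *(Single crossing).* Let $1\le i<i'\le n$. If $E^{i'}_j>E^i_j$ and $E^{i'}_{j'}<E^i_{j'}$, then $j'<j$.

*Proof.* We first claim that
$$Q_{ij}(m)\le Q_{ij'}(m)\qquad\text{for }i\le j<j',\quad 0\le m\le\bar m_{j'}. \tag{17}$$
With $k=j'-j$, this is equivalent to $\ell_{j'}^m(kh)\le\ell_j^m(0)-kL$. Put $t'=(v_{j'}(0)-m)/b$. If $t'\ge kh$, then (A1) gives
$$\ell_{j'}^m(t')=\underline p_{j'}(t')\le\underline p_j(t'-kh)-kL\le\ell_j^m(t'-kh)-kL.$$
The claim follows because the two lines are parallel. If $t'<kh$, then (12) gives
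$$\ell_{j'}^m(kh)=p_{j'}^m(kh)\le x_j(0)-kL\le\ell_j^m(0)-kL.$$
This proves (17).

Now suppose that the two inequalities in the statement hold with $j<j'$. The first implies $i'\le j$ and $m:=\mu_{i'j}<\mu_{ij}$. Hence $Q_{ij}(m)>0=Q_{i'j}(m)$. The second implies $m':=\mu_{ij'}<\min\{\bar m_{j'},\mu_{i'j'}\}$. Hence $Q_{i'j'}(m')>0=Q_{ij'}(m')$.

The difference
$$Q_{ij}(w)-Q_{i'j}(w)=w\big(\tau_{i'}-\tau_i-(i'-i)h\big)-(i'-i)L$$
does not depend on $j$, and by (9) it increases with $w$. It is positive at $m$ and negative at $m'$, so $m'<m<\mu_{ij}$. Therefore $Q_{ij}(m')>0=Q_{ij'}(m')$, which contradicts (17). ∎

Call a sequence $0=i_0<i_1<\dots<i_r=n+1$ a *skeleton* if
$$E^i\le\max\{E^{i_{l-1}},E^{i_l}\}\qquad\text{whenever }i_{l-1}<i<i_l.$$
Its *weight* is $\sum_{l=1}^r\|[E^{i_l}-E^{i_{l-1}}]_+\|_1$. Both the condition and the weight involve only consecutive elements of the skeleton.

**Lemma V.2** *(Local formula for the fuel cost).* The least weight of a skeleton equals $\|\max_iE^i\|_1$.

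*Proof.* Fix a skeleton and a coordinate $j$. The sequence $l\mapsto E_j^{i_l}$ starts at $0$, and its maximum is $\max_iE^i_j$. The sum of its upward increments is at least this maximum. Equality holds if no strict descent is followed later by a strict ascent. It suffices to find a skeleton for which this is true in every coordinate.

The sequence $0,1,\dots,n+1$ is a skeleton, so we may take one with fewest elements. For each $1\le l\le r-1$, there is a coordinate $j_l$ in which $E^{i_l}$ strictly exceeds both neighbors, since otherwise $i_l$ could be deleted. For $1\le l\le r-2$, the step from $i_l$ to $i_{l+1}$ descends in coordinate $j_l$ and ascends in coordinate $j_{l+1}$. Lemma V.1 gives $j_l<j_{l+1}$.

Suppose that a coordinate $j$ descends from $i_l$ to $i_{l+1}$ and ascends from $i_{l'}$ to $i_{l'+1}$, with $l'>l$. The vectors are nonnegative, so $l\ge1$ and $l'\le r-2$. Applying Lemma V.1 to these two steps gives $j<j_{l+1}\le j_{l'}<j$, a contradiction. ∎

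### B. The scheduling algorithm

We count as one operation an arithmetic operation, a comparison, a square root, or an evaluation of $\psi_j$ or $\Gamma_j$. The numbers $\tau_j^e$ and $\bar m_j$ do not depend on the schedule and are taken as input. For past motions with piecewise constant acceleration, they are found by solving quadratic equations.

**Theorem V.3** *(Exact intersection management in polynomial time).* The problem (15) has a global minimizer. Its approach times can be computed in $N^{O(K)}$ operations, and its trajectories are those of the taut-string controller in each lane.

*Proof.* Take any feasible schedule, and record which vehicle comes first in each conflicting pair. Together with (9), this gives an acyclic system of lower bounds on the times. Its least solution is feasible and is nowhere later than the original schedule. It costs no more, because the $\psi_j$ are nondecreasing and the $c_j$ and $\mu_{ij}$ are nonincreasing. Its entries are longest-path values, so they belong to
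$$\mathcal T=\{\tau_j^e+\nu H+\nu'S:\ j\text{ any vehicle},\ \nu,\nu'\in\mathbb Z_{\ge0},\ \nu+\nu'<N\}.$$
It therefore suffices to search over schedules in $\mathcal T$, a set with at most $N^3$ elements.

We build a directed graph. A node records, for each lane:

- the number $i$ of vehicles already scheduled, and the time $\theta$ of the last one, with $\theta=-\infty$ if $i=0$;
- indices $i'\le i<i''\le n+1$ with times $\theta',\theta''\in\mathcal T$, which stand for the last skeleton element and the announced next one.

The indices $0$ and $n+1$ carry no time and have zero vectors. Initial nodes have $i=0$ in every lane, and final nodes have $i=n$ in every lane.

An arc chooses a lane with $i<n$ and gives its vehicle $i+1$ a time $\tau\in\mathcal T$. This time must be at least $\tau_{i+1}^e$, at least $\theta+H$, and at least $S$ later than the last time of each conflicting lane. The pair $(i,\theta)$ becomes $(i+1,\tau)$. There are two kinds of arcs.

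1. If $i+1<i''$, we require $E(i+1,\tau)\le\max\{E(i',\theta'),E(i'',\theta'')\}$. The arc has length $\psi_{i+1}(\tau)$.
2. If $i+1=i''$, we require $\tau=\theta''$. The arc has length $\psi_{i+1}(\tau)+\|[E(i'',\theta'')-E(i',\theta')]_+\|_1$. The pair $(i'',\theta'')$ replaces $(i',\theta')$, and any next element with a larger index may be announced.

A path from an initial to a final node yields a feasible schedule and a skeleton for each lane. Its length is $\sum_j\psi_j(\tau_j)$ plus the weights of the skeletons, since the final step to $n+1$ has weight zero. Conversely, every feasible schedule in $\mathcal T$, with any skeletons, yields such a path when the vehicles are listed by increasing time.

By (16) and Lemma V.2, a shortest such path gives a minimizer of (15). The graph is acyclic and has $N^{O(K)}$ nodes and arcs. Each arc is evaluated in a number of operations polynomial in $N$, which proves the bound. ∎

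**Remark V.4** *(Safety across lanes).* Suppose $S\ge(\Delta+L)/V+V/(2b)$. Then each vehicle can still stop before the intersection until every earlier conflicting vehicle has left it. To see this, let $t\le\tau_j-V/(2b)$. If $t\ge t_j^*$, then Theorem IV.1(b) gives $x_j(t)\le-v_j(t)V/(2b)$, so $s_j(t)\le0$. If $0\le t\le t_j^*$, then $s_j(t)=s_j(0)<0$. •

**Remark V.5** *(Dependence on the number of lanes).* The problem is NP-hard when $K$ is part of the input. Take one vehicle per lane, identical initial data, $\gamma_j=0$ and $\psi_j(\tau)=[\tau-\tau^e-2S]_+$. The optimal cost is zero exactly when the conflict graph is 3-colorable. •

## VI. Numerical example

We use the parameters of [1]: $L=4$ m, $V=50/3$ m/s, $a=3$ m/s² and $b=4$ m/s². Then $h^*\approx0.89$ s, and the factor in Corollary IV.3 at $h=h^*$ is about $1.27$. The choice $h=1$ s gives $H=1.24$ s, which matches the nominal spacing of approach times used in [1].

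With $h=1$ s, consider eight vehicles cruising at speed $V$, with $x_j(0)=-150-25(j-1)$ and $\tau_j=20+1.24(j-1)$. Proposition IV.2 gives $m_j=\mu_{1j}(\tau_1)$ and the following values, in m/s.

| Vehicle $j$ | 1 | 2 | 4 | 8 |
|---|---|---|---|---|
| Lowest speed $m_j$ | 5.77 | 6.79 | 8.39 | 10.60 |
| Optimal fuel | 21.80 | 19.76 | 16.55 | 12.13 |
| Fuel on an empty road | 21.80 | 19.45 | 15.92 | 11.32 |

Every follower pays more than it would alone. By Theorem IV.1, no cooperation from the other vehicles can reduce that payment.

## VII. Conclusions

We have shown that minimum-fuel coordination under spacing and time-headway constraints decouples exactly. For a string that crosses an intersection at the speed limit, predecessor-based control can always be both safe and optimal precisely when $h\ge h^*$. In that regime, the joint problem of ordering, timing and driving is polynomial for any fixed number of lanes.

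Several questions remain. For $h<h^*$, including the model of [1], we have proved an impossibility result and, for vehicles that start at cruising speed, an approximation bound, but we have not found the centralized optimum. The exponent in Theorem V.3 is large, and that theorem does not include the term $\varphi_j$. Future work could also address unequal acceleration limits, free crossing speeds, and vehicles that are announced online.
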